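\documentclass[12pt,fleqn]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}

\begin{document}

\title{Crossing cuts and nowhere-zero 5-flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
{\small Steffen proved that a cyclically 6-edge-connected cubic graph has a
nowhere-zero 5-flow if two of its 1-factors share at most two edges. We give a
short proof: a counterexample has two crossing 6-edge-cuts, and counting their
edges shows that it has only 12 vertices. The method also gives short proofs of
the related results for highly cyclically connected graphs and for oddness 4.}
\end{abstract}

\section{Introduction}

The 3-edge-colorable cubic graphs are those with two disjoint 1-factors. To
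measure how far a cubic graph $G$ is from this property, Steffen
\cite{Steffen_15} considered the least number $\mu_2(G)$ of edges common to two
1-factors of $G$. An older measure is the oddness $\omega(G)$, the least number
of odd circuits in a 2-factor. By Petersen's theorem both are defined when $G$
is bridgeless, and it is well known that $\omega(G) \leq 2\mu_2(G)$.

A nowhere-zero $k$-flow consists of an orientation and of edge values in
$\{1,\dots,k-1\}$ such that inflow equals outflow at each vertex. Every
bridgeless graph has such a flow for $k=6$, by a theorem of Seymour
\cite{Seymour_81}. Tutte expected that one value fewer is enough.

\begin{conjecture}[\cite{Tutte_54}]
A graph without bridges admits a nowhere-zero 5-flow.
\end{conjecture}

A graph is cyclically $k$-edge-connected if no edge cut with fewer than $k$
edges has a circuit on each side. Kochol \cite{Kochol_04} reduced the conjecture
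to cyclically 6-edge-connected cubic graphs. Our purpose is to give a simple
proof of the main theorem of \cite{Steffen_15}, which concerns this class.

\begin{theorem}[\cite{Steffen_15}] \label{main}
Every cyclically 6-edge-connected cubic graph $G$ with $\mu_2(G) \leq 2$ has a
nowhere-zero 5-flow.
\end{theorem}

The original proof uses Jaeger's balanced valuations \cite{Jaeger_76}. It treats
oddness at most 2 by an earlier theorem (see \cite{Jaeger_88,Steffen_10}), finds
a 6-edge-cut by a case analysis, and then reroutes flow along directed paths on
both sides of the cut. Mazzuoccolo and Steffen \cite{MS_17} later obtained
Theorem \ref{oddness} below, and with it a second proof. They derive two crossing
6-edge-cuts from two valuations, determine the number of edges between any two of
the four resulting parts, and conclude with a parity argument.

We take the initial flow from \cite{Steffen_10,Steffen_15}. The shape of the
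6-edge-cut appears in \cite{Steffen_15}. The idea of crossing two such cuts, and
the bound 5 for the edges leaving a part, are from \cite{MS_17}. The
simplification has two sources. First, we keep the flow values instead of passing
to a valuation, so that one chain of inequalities determines the cut. Second, our
two cuts share two edges, so that one count finishes the proof. There is no case
analysis and no rerouting, and the only result we quote is Hoffman's circulation
theorem.

The proof is in Section \ref{flows}. Section \ref{odd}, which is not needed for
it, applies the method to the following two theorems.

\begin{theorem}[\cite{Steffen_15}] \label{high}
Every cyclically $k$-edge-connected cubic graph $G$ with $k \geq 5\mu_2(G)-3$
has a nowhere-zero 5-flow.
\end{theorem}

\begin{theorem}[\cite{MS_17}] \label{oddness}
Every cyclically 6-edge-connected cubic graph $G$ with $\omega(G) \leq 4$ has a
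nowhere-zero 5-flow.
\end{theorem}

\section{Nowhere-zero 5-flows} \label{flows}

Graphs are finite and loopless, and may have parallel edges. For
$S \subseteq V(G)$ put $\overline{S} = V(G) - S$, let $\partial(S)$ be the set of
edges between $S$ and $\overline{S}$, and let $d(S) = |\partial(S)|$. Given an
orientation, $d^+(S)$ counts the edges leaving $S$ and $d^-(S)$ those entering
$S$. We first record a standard fact.

\begin{proposition} \label{small}
Let $G$ be a cyclically 6-edge-connected cubic graph and
$\emptyset \neq S \subsetneq V(G)$. If $d(S) \leq 5$, then one of $S$,
$\overline{S}$ induces a forest with at most $d(S)-2$ vertices. In particular,
$G$ is 3-edge-connected.
\end{proposition}
{\bf Proof.} One side $T$ of the cut contains no circuit. It spans at most
$|T|-1$ edges, so $d(S) \geq 3|T| - 2(|T|-1) = |T|+2$. \hfill $\Box$

\medskip
The next statement is Hoffman's circulation theorem with lower bound 1 and upper
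bound 4 on every edge.

\begin{theorem}[\cite{Hoffman_60}] \label{Hoffman}
If a graph $G$ has an orientation with $d^-(S) \leq 4d^+(S)$ for all
$S \subseteq V(G)$, then $G$ has a nowhere-zero 5-flow.
\end{theorem}

\noindent
{\bf Proof of Theorem \ref{main}.} Suppose that $G$ has no nowhere-zero 5-flow.
Let $M_1$, $M_2$ be 1-factors such that $Z = M_1 \cap M_2$ has at most two edges.
Each of $E(G) - M_1$ and $M_1 \triangle M_2$ is a union of disjoint circuits.
Send two units of flow around each circuit of the former, and one unit around
each circuit of the latter. Direct every edge outside $Z$ along its net flow. The
resulting flow has value
\[
0 \mbox{ on } Z, \qquad 1 \mbox{ or } 3 \mbox{ on } M_1 \triangle M_2, \qquad
2 \mbox{ outside } M_1 \cup M_2 .
\]

\begin{claim} \label{cut}
$|Z|=2$, and however the edges of $Z$ are directed, both enter some set $S$ such
that $\partial(S) - Z$ consists of four edges of odd value.
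\end{claim}
{\bf Proof.} Direct the edges of $Z$. Theorem \ref{Hoffman} gives a set $S$ with
$d^-(S) > 4d^+(S)$; clearly $\emptyset \neq S \neq V(G)$. Among the edges outside
$Z$, let $a$ leave $S$ and $b$ enter $S$. Since inflow equals outflow,
$b \leq 3a$, with equality only if the $a$ edges have value 3 and the $b$ edges
have value 1. Also $a \geq 1$, for otherwise $\partial(S) \subseteq Z$, contrary
to 3-edge-connectivity. Therefore
\[
4a+1 \;\leq\; d^-(S) \;\leq\; b + |Z| \;\leq\; 3a+2 \;\leq\; 4a+1 .
\]
Equality holds throughout. Thus $a=1$, $b=3$, $|Z|=2$, and both edges of $Z$
enter $S$. $\Box$

\medskip
Write $Z = \{e_1,e_2\}$ and direct both edges. Let $X$ be a set given by Claim
\ref{cut}, and let $Y$ be one given after reversing $e_2$. Then $V(G)$ splits
into the four \emph{parts}
\[
X \cap Y, \qquad \overline{X \cup Y}, \qquad X - Y, \qquad Y - X .
\]
The edge $e_1$ joins the first two parts, and $e_2$ joins the last two. So every
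part $U$ contains an end $v$ of $e_1$ or $e_2$. The other two edges at $v$ lie
outside $M_1 \cup M_2$. They have value 2, so they belong to neither cut and stay
inside $U$. They are not parallel, as $G$ is 3-edge-connected and has more than
two vertices. Hence every part has $|U| \geq 3$, and so $|\overline{U}| \geq 9$.
By Proposition \ref{small}, $d(U) \geq 5$, with equality only if $|U|=3$. On the
other hand, summing over the four parts gives
\[
\sum_U d(U) \;=\; 2\,|\partial(X) \cup \partial(Y)| \;\leq\; 2\,(2+4+4)
\;=\; 20 .
\]
Thus every part has three vertices, and $|V(G)| = 12$.

A cubic graph of girth at least 6 has $2+4+8=14$ vertices within distance two of
any edge. So $G$ has a circuit of length at most 5. Its vertex set $S$ satisfies
$d(S) \leq |S| \leq 5 < |\overline{S}|$, contradicting Proposition \ref{small}.
\hfill $\Box$

\section{Odd circuits of a 2-factor} \label{odd}

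The inequality $\omega(G) \leq 2\mu_2(G)$ comes from the following folklore
observation.

\begin{proposition} \label{folklore}
If $M_1$, $M_2$ are 1-factors of a cubic graph $G$, then every odd circuit of
$E(G)-M_1$ contains an end of an edge of $M_1 \cap M_2$.
\end{proposition}
{\bf Proof.} A circuit of $E(G)-M_1$ with no such vertex is perfectly matched by
edges of $M_2$, so it is even. \hfill $\Box$

\medskip
Let $F$ be a 2-factor of a cubic graph $G$, with $2t$ odd circuits. Call a cut
\emph{separating} if each side contains an odd circuit of $F$. As in
\cite{Steffen_10}, let $m_G(F)$ be the least size of a separating cut ($\infty$
if $t=0$), and let $m_G^*$ be the maximum of $m_G(F)$ over the 2-factors with
$\omega(G)$ odd circuits. If $G$ is cyclically $k$-edge-connected, then
$m_G(F) \geq k$ for every $F$.

Choose one vertex, a \emph{terminal}, on each odd circuit of $F$, and a matching
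$N \subseteq F$ that covers exactly the non-terminals. In
$H = (E(G)-F) \cup N$ the terminals have degree 1 and all other vertices have
degree 2, so $H$ consists of $t$ paths and some circuits. Direct the components
of $F$ and of $H$ arbitrarily, and send two units along each component of $F$ and
one unit along each component of $H$. Then orient $G$ by the net flow. The values
are 1 or 3 on $H$ and 2 elsewhere, and the circuits of $F$ remain directed
circuits. Flow is conserved except at the terminals: $t$ \emph{sources} emit one
unit each, and $t$ \emph{sinks} absorb one unit each.

\begin{lemma} \label{general}
If $G$ has no nowhere-zero 5-flow, then for every such orientation there is a
separating cut $\partial(S)$ with $d(S) \leq 5t-4$. If $t=2$ and $d(S)=6$, then
moreover $S$ contains both sinks and no source, $\partial(S) \subseteq H$, and at
most one circuit of $F$ meets $\partial(S)$.
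\end{lemma}
{\bf Proof.} Take $S$ with $d^-(S) > 4d^+(S)$, by Theorem \ref{Hoffman}. Let
$a = d^+(S)$, and let $q \leq t$ be the number of sinks in $S$ minus the number
of sources in $S$. The inflow of $S$ is its outflow plus $q$, so
\[
4a+1 \;\leq\; d^-(S) \;\leq\; 3a+q .
\]
Hence $a \leq q-1$ and $d(S) \leq 4a+q \leq 5t-4$. There are at least $q$ sinks
in $S$ and at least $q$ sources in $\overline{S}$, all on distinct odd circuits.
A circuit of $F$ that meets $\partial(S)$ has an edge leaving $S$, so there are
at most $a<q$ such circuits. Thus the cut is separating. If $t=2$ and $d(S)=6$,
then equality holds throughout. So $q=2$ and $a=1$, the edge leaving $S$ has
value 3, and the edges entering $S$ have value 1. \hfill $\Box$

\medskip
Consequently $G$ has a nowhere-zero 5-flow whenever $m_G(F) \geq 5t-3$, which is
the main theorem of \cite{Steffen_10}. By Proposition \ref{folklore} it suffices
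that $m_G^* \geq 5\mu_2(G)-3$, and Theorem \ref{high} follows. Theorem
\ref{oddness} is case (1) of the next statement.

\begin{theorem} \label{four}
Let $F$ be a 2-factor of a cubic graph $G$ with at most four odd circuits and
$m_G(F) \geq 6$. Then $G$ has a nowhere-zero 5-flow if
(1) $G$ is cyclically 6-edge-connected, or
(2) some edge $e$ joins two odd circuits of $F$.
\end{theorem}
{\bf Proof.} Suppose not. Then $t=2$ by Lemma \ref{general}. In case (2), choose
the ends of $e$ as terminals, so that $e$ is one of the two paths of $H$. Let $X$
be a set given by the lemma, and let $Y$ be one given after reversing one path of
$H$. Since $m_G(F) \geq 6$, we have $d(X)=d(Y)=6$.

Each of the four parts $U$ determined by $X$ and $Y$ contains exactly one
terminal, that is, exactly one vertex of odd degree in $H$. As
$\partial(U) \subseteq H$, the number $d(U)$ is odd. We have
\[
d(X \cap Y) + d(\overline{X \cup Y}) \leq 12
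\qquad \mbox{and} \qquad d(X-Y) + d(Y-X) \leq 12 ,
\]
since each left side is at most $d(X)+d(Y)$. So there are parts $U_1$, $U_2$, one
from each of these pairs, with $d(U_i) \leq 5$. Their union $W$ is a side of
$\partial(X)$ or of $\partial(Y)$. Hence $W$ contains an odd circuit $C$ of $F$,
and $\overline{W}$ contains another.

(1) Since $\overline{U_i}$ contains a circuit, Proposition \ref{small} gives
$|U_i| \leq 3$. Thus $|W| \leq 6$, and the odd circuit $C$ has length at most 5.
Then $\partial(V(C))$ is a separating cut with at most five edges, a
contradiction.

(2) At most two circuits of $F$ meet $\partial(X) \cup \partial(Y)$, so two parts
each contain an odd circuit of $F$. These have $d(U) \geq 7$, because
$m_G(F) \geq 6$ and $d(U)$ is odd. Neither $U_1$ nor $U_2$ contains $C$, as
$m_G(F) \geq 6$. So $C$ has at least two edges between them, and
$d(U_1)+d(U_2) \geq d(W)+4 = 10$. Altogether $\sum_U d(U) \geq 24$. But $e$ lies
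in both cuts, so $\sum_U d(U) = 2|\partial(X) \cup \partial(Y)| \leq 22$, a
contradiction. \hfill $\Box$

\medskip
Theorem 2.6 in the arXiv version of \cite{Steffen_15} states a variant of Theorem
\ref{main} with the hypothesis $m_G^* \geq 6$. Its proof applies this bound to
the particular 2-factor $F = E(G)-M_1$, where $|M_1 \cap M_2| \leq 2$. In that
form, with $m_G(F) \geq 6$, the variant follows from the above. If $F$ has at
most two odd circuits, Lemma \ref{general} applies. Otherwise, by Proposition
\ref{folklore}, it has four, and each edge of $M_1 \cap M_2$ joins two of them,
so Theorem \ref{four}(2) applies. We make no claim for the case in which only
other 2-factors satisfy the bound. That case does not arise in Theorem
\ref{main}.

\begin{thebibliography}{9}

\bibitem{Hoffman_60} A.~J.~Hoffman, Some recent applications of the theory of
linear inequalities to extremal combinatorial analysis, Proc. Sympos. Appl. Math.
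10, Amer. Math. Soc. (1960) 113--127.

\bibitem{Jaeger_76} F.~Jaeger, Balanced valuations and flows in multigraphs,
Proc. Amer. Math. Soc. 55 (1976) 237--242.

\bibitem{Jaeger_88} F.~Jaeger, Nowhere-zero flow problems, in: L.~W.~Beineke,
R.~J.~Wilson (eds.), Selected Topics in Graph Theory 3, Academic Press (1988)
71--95.

\bibitem{Kochol_04} M.~Kochol, Reduction of the 5-flow conjecture to cyclically
6-edge-connected snarks, J. Combin. Theory Ser. B 90 (2004) 139--145.

\bibitem{MS_17} G.~Mazzuoccolo, E.~Steffen, Nowhere-zero 5-flows on cubic graphs
with oddness 4, J. Graph Theory 85 (2017) 363--371; arXiv:1412.5398.

\bibitem{Seymour_81} P.~D.~Seymour, Nowhere-zero 6-flows, J. Combin. Theory
Ser. B 30 (1981) 130--135.

\bibitem{Steffen_10} E.~Steffen, Tutte's 5-flow conjecture for highly cyclically
connected cubic graphs, Discrete Math. 310 (2010) 385--389; arXiv:math/0607077.

\bibitem{Steffen_15} E.~Steffen, Intersecting 1-factors and nowhere-zero 5-flows,
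Combinatorica 35 (2015) 633--640; arXiv:1306.5645.

\bibitem{Tutte_54} W.~T.~Tutte, A contribution to the theory of chromatic
polynomials, Canad. J. Math. 6 (1954) 80--91.

\end{thebibliography}

\end{document}
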